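\documentclass[aps,prd,amsmath,amssymb,floatfix,twocolumn,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\gbl}{g_{B\!-\!L}}
\newcommand{\bl}{B\!-\!L}
\newcommand{\Tobs}{T_{\rm obs}}
\newcommand{\Tcoh}{T_{\rm coh}}
\newcommand{\Teff}{T_{\rm eff}}
\newcommand{\rtHz}{{\rm Hz}^{-1/2}}

\begin{document}

\title{Interleaved hexagonal torsion sensor for ultralight vector dark matter at $\gbl\sim10^{-30}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ultralight dark matter coupled to baryon minus lepton ($\bl$) number exerts an oscillating torque on a body made of two materials. Longer arms raise this torque above suspension thermal noise, but they also increase Newtonian noise and the thermal noise of the frame.
We propose a differential sensor that suppresses both. It consists of two interleaved hexagonal rotors of tungsten and silica spheres, read out by a closed ring of optical cavities.
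We prove a sharp upper bound on the $\bl$ dipole of any rotor that is insensitive to gravity gradients up to a given order, and show that a regular polygon attains it.
With two 15-kg rotors on silica fibers at room temperature and 180 days of data, the analytically projected sensitivity at unit signal-to-noise ratio is $\gbl\simeq9\times10^{-31}$ for a boson mass of $10^{-15}$~eV/$c^2$, provided that stated technical-noise requirements are met.
This is three orders of magnitude below the projection for a crossed-beam sensor of the same mass, and one order below the baseline projection for a 140-m atom interferometer.
At 0.1~Hz it is within a factor of 1.5 of a shape-independent thermal limit.
\end{abstract}
\maketitle

\section{Introduction}

Dark matter has so far been seen only through gravity, and the mass of its constituent is unknown~\cite{Bertone}. If it is a boson much lighter than 1~eV/$c^2$, it acts in the laboratory as a classical field oscillating at its Compton frequency. A simple candidate is the gauge boson of U(1)$_{\bl}$, which accelerates neutral matter in proportion to the number of neutrons per unit mass~\cite{Graham}.

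Between $10^{-16}$ and $10^{-14}$~eV/$c^2$, equivalence-principle tests and torsion balances exclude couplings down to about $10^{-25}$~\cite{MICROSCOPE,Amaral,Shaw}. LISA Pathfinder gives stronger limits at lower masses~\cite{Frerick}. Proposed instruments include speed-meter interferometers~\cite{Inoue}, cryogenic torsion bars~\cite{CHRONOS}, and the 140-m atom interferometer AICE, whose baseline projection is $\gbl\approx1.3\times10^{-29}$~\cite{AICE}.

Torsion pendulums offer a compact alternative. Graham et al.~\cite{Graham} outlined a long-term cryogenic scenario reaching $\sim10^{-31}$, which we discuss in Sec.~\ref{sec:sens}. Sun, Slagmolen, and Qin~\cite{Sun} proposed a room-temperature sensor with two crossed beams and optical cavities between them, and projected $\gbl\sim10^{-27}$ at $10^{-15}$~eV/$c^2$. They named silica suspensions and longer beams as upgrades. A silica version has since been studied for equivalence-principle tests~\cite{Qin}. Both studies assume that Newtonian noise is removed by separate means. Crossed beams respond maximally to gravity gradients, and this noise grows relative to the signal as the beams are lengthened.

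Here we replace the beams by two interleaved polygons. We find the largest dipole that is compatible with immunity to gravity gradients. We then give a readout that nearly cancels the thermal noise of the frame, so that more than 90\% of the mass can be placed at the ends of long, light spokes. With the suspended mass, temperature, and observing time of Ref.~\cite{Sun}, the projection becomes $\gbl\simeq9\times10^{-31}$.

Several ingredients are established. Symmetric pendulums have long been used to reject gravity gradients~\cite{Roll,Wagner}, and Braginsky and Panov~\cite{Panov} used a polygon with a different material on each half. Readouts that reject unwanted elastic modes were developed for acoustic gravitational-wave detectors~\cite{Bonaldi}. Low-loss silica fibers, which supply the largest single factor in our gain, come from laser interferometers~\cite{Gretarsson,CummingLarge}. Our contributions are the interleaved geometry and its readout, the optimality bounds, and the resulting sensitivity.

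\section{Vector dark matter field}

We define the dimensionless coupling by $\mathcal{L}_{\rm int}=-\gbl A_\mu J^\mu_{\bl}$ for a canonically normalized field, with $\hbar=c=1$. The dark electric field is uniform over the apparatus, and its mean square equals the local density $\rho_{\rm DM}=0.4$~GeV/cm$^3$. A material with $\chi$ neutrons per atomic mass unit therefore has the acceleration~\cite{Graham,Sun}
\begin{equation}
\bm a(t)=\gbl\,\chi\,a_0\,\bm e(t),\qquad \langle|\bm e|^2\rangle=1 .
\end{equation}
In SI units, with $m_n$ the neutron mass,
\begin{equation}
a_0=\frac{\sqrt{\hbar c\rho_{\rm DM}}}{m_n}=8.5\times10^{11}~{\rm m\,s^{-2}} .
\end{equation}
The vector $\bm e(t)$ oscillates at $f=\omega/2\pi=m_Ac^2/h$, where $m_A$ is the boson mass.

Consider a rotor of density $\rho$ whose center of mass lies on the vertical axis $\hat{\bm z}$. Its $\bl$ dipole and the torque on it are
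\begin{equation}
\bm p=\int\chi\rho\,\bm x_\perp\,d^3x,\qquad
\tau=\gbl a_0\,(\hat{\bm z}\times\bm p)\cdot\bm e .
\end{equation}
The differential torque $\delta\tau$ on two rotors, A and B, is set by $D=|\bm p_A-\bm p_B|$. We use tungsten ($\chi=0.5978$) and fused silica ($\chi=0.5013$), whose contrast is $\Delta=0.0965$.

\section{Differential torsion sensor}
\label{sec:sensor}

We first ask how much signal must be given up to reject gravity gradients. Let $n$ be even. Suppose that a rotor feels no torque from any external gravitational potential of multipole order below $n$. If it has mass $M$, fits in a cylinder of radius $R$, and is made of materials whose $\chi$ differ by at most $\Delta$, then
\begin{equation}
|\bm p|\le\frac{\Delta MR}{n\sin(\pi/n)} .
\label{eq:dipole}
\end{equation}
We prove this in Appendix~\ref{app:bounds}. Equality holds for $n$ equal point masses on a regular polygon, with $n/2$ consecutive ones made of each material. The coefficient of $\Delta MR$ is $1/2$ for a dumbbell, $0.354$ for a square, and $1/3$ for a hexagon, and it tends to $1/\pi$. Once the quadrupole has been removed, all higher orders together cost only another 10\%.

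We take $n=6$. Each rotor carries three tungsten and three silica spheres of mass $m=2.3$~kg, centered at $R=0.6$~m. Their radii are 31 and 63~mm. A sphere couples to external gravity as a point mass, so the unequal sizes do not spoil the symmetry. The spheres are held by silica tubes of 40-mm diameter and 1-mm wall, at a bending stress of 12~MPa. Including the hub, each rotor has $M=15$~kg and a moment of inertia $I=5.1$~kg\,m$^2$. Its outer diameter, 1.33~m, is less than that of the 1.5-m isolation chain of Ref.~\cite{Sun}.

Rotor B is turned by $210^\circ$ relative to rotor A. The twelve spheres then alternate between the rotors around one horizontal circle, and the dipoles are nearly opposite:
\begin{equation}
D=2\,(2\Delta mR)\cos15^\circ=0.515~{\rm kg\,m}.
\end{equation}

An optical cavity spans each of the $2n$ gaps along the line of centers, with its mirrors fixed to the spheres. Number the spheres around the circle, with even $k$ on rotor A. Let $t_k$ and $u_k$ be their tangential and radial displacements. The cavity lengths change by
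\begin{equation}
\delta L_k=(t_{k+1}-t_k)\cos\frac{\pi}{2n}+(u_{k+1}+u_k)\sin\frac{\pi}{2n}.
\end{equation}
With $b=R\cos(\pi/2n)=0.58$~m, the sensor output is
\begin{equation}
\theta=\sum_{k=1}^{2n}\frac{(-1)^{k+1}\delta L_k}{2nb}
=\frac{1}{nR}\Big(\sum_{k\in A}t_k-\sum_{k\in B}t_k\Big).
\label{eq:readout}
\end{equation}
Radial motion, translation of either rotor, and uniform expansion of any sphere all cancel. The alternating sum of the static lengths also vanishes, so the frequency noise of a common laser cancels as well.

Equation~\eqref{eq:readout} does not assume that the rotors are rigid. The quantity $nmR^2\dot\theta$ is the difference between the orbital angular momenta of the two sets of spheres, which hold 97\% of $I$. Internal stresses cannot change the angular momentum of a rotor, so they enter $\theta$ only through the remaining 3\%. The noise power of the spokes is thereby more than 6000 times lower than for a readout at the hub (Appendix~\ref{app:noise}).

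Newtonian noise is suppressed by the symmetry. A mass $\delta m$ at a distance $s$ from the center gives a rotor an angular acceleration $\alpha$ with (Appendix~\ref{app:NN})
\begin{equation}
|\alpha|\le\frac{G|\delta m|}{s^3}\,\frac{n\,(R/s)^{n-2}}{(1-R/s)^2}.
\label{eq:NN}
\end{equation}
Distant sources thus act mainly through fabrication errors. We require the residual quadrupole moments $|\int\rho\,(x+iy)^2d^3x|$ and $|\int\rho\,z(x+iy)\,d^3x|$ to be below $\epsilon I$, with $\epsilon=2\times10^{-4}$. For the first of these, that is 3~g at the rim.

Each rotor hangs from one silica fiber of length $L=0.6$~m and diameter $d=0.40$~mm. The two fibers lie on the common axis, one above the other. The lower one holds B and is anchored to a stirrup on the isolated platform. The upper one holds A through a light yoke that passes around the stirrup and between the spokes of B. This stage is about 0.7~m taller than that of Ref.~\cite{Sun}. The fiber stress is 1.17~GPa, and a 160-kg prototype has hung at a similar stress for more than three years~\cite{CummingLarge}. With a shear modulus $G_s=31$~GPa, the torsion constant is $\kappa=1.3\times10^{-4}$~N\,m and the resonance is at 0.8~mHz.

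Pure torsion has no thermoelastic loss and stores almost no energy in the thick welded ends. We therefore use the standard surface-loss model~\cite{Gretarsson,Heptonstall},
\begin{equation}
\phi=8\delta_s/d,\qquad \delta_s=6\times10^{-12}~{\rm m}.
\label{eq:loss}
\end{equation}
A smaller value, $\delta_s=2.5\times10^{-12}$~m, has been measured more recently~\cite{CummingLoss}. Equation~\eqref{eq:loss} gives $\phi=1.2\times10^{-7}$ and $\kappa''\equiv\kappa\phi=1.56\times10^{-11}$~N\,m.

We take $T=300$~K and $10^{-7}$~Pa of residual hydrogen. The cavities have the finesse ($\mathcal F=150$), wavelength ($\lambda=1064$~nm), and spot diameter (1~mm) of Ref.~\cite{Sun}, with $P=1$~mW incident on each. Well above the torsion resonance, the one-sided spectrum of the differential torque is
\begin{align}
S_{\delta\tau}={}&8k_BT\Big(\frac{\kappa''}{\omega}+\beta\Big)+S_{\rm rp}\nonumber\\
&+I^2\omega^4\Big(\frac{4k_BT}{\omega}C''+S_{\rm shot}\Big).
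\end{align}
Here $\beta$ is the gas damping of one rotor and $S_{\rm rp}$ is the radiation-pressure noise. The second line contains the dissipative compliance $C''$ of the mirrors and frames, and the angular shot noise $S_{\rm shot}$. With the values from Appendix~\ref{app:noise} and $f$ in hertz,
\begin{equation}
\frac{S_{\delta\tau}}{10^{-30}\,{\rm N^2m^2/Hz}}=\frac{0.082}{f}+0.295+13.9f^3+2.95f^4 .
\label{eq:spectrum}
\end{equation}
This excludes the neighborhoods of the swing, tilt, and bounce resonances. The spokes have their first bending resonance near 16~Hz.

\section{Sensitivity}
\label{sec:sens}

For a direct comparison, we adopt the criterion of Ref.~\cite{Sun}, namely unit signal-to-noise ratio with the full root-mean-square field:
\begin{equation}
\gbl=\frac{1}{a_0D}\sqrt{\frac{S_{\delta\tau}(f)}{\Teff}} .
\label{eq:g}
\end{equation}
Here $\Teff=(\Tobs\Tcoh)^{1/2}$, $\Tobs=180$~days, and $\Tcoh=\min(4.1\times10^5/f,\,\Tobs)$. A median 95\% limit that accounts for the random polarization and amplitude is higher. The factor is 2.3 when the run spans many coherence times and 4.7 when it is fully coherent (Appendix~\ref{app:stat}).

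\begin{table}[t]
\caption{Projected noise and sensitivity from Eqs.~\eqref{eq:spectrum} and \eqref{eq:g}. The last column is the gain over the sensor of Ref.~\cite{Sun}.}
\label{tab:sens}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$f$ & $m_Ac^2$ & $S_{\delta\tau}^{1/2}$ & $\gbl$ & Gain\\
(Hz) & (eV) & (N\,m\,$\rtHz$) & & \\
\hline
0.01 & $4.1\times10^{-17}$ & $2.9\times10^{-15}$ & $1.7\times10^{-30}$ & 1200\\
0.03 & $1.2\times10^{-16}$ & $1.7\times10^{-15}$ & $1.0\times10^{-30}$ & 1200\\
0.1 & $4.1\times10^{-16}$ & $1.1\times10^{-15}$ & $8.6\times10^{-31}$ & 1000\\
0.24 & $1.0\times10^{-15}$ & $9.2\times10^{-16}$ & $9.2\times10^{-31}$ & 780\\
1 & $4.1\times10^{-15}$ & $4.1\times10^{-15}$ & $6.0\times10^{-30}$ & 84\\
3 & $1.2\times10^{-14}$ & $2.5\times10^{-14}$ & $4.7\times10^{-29}$ & 8\\
10 & $4.1\times10^{-14}$ & $2.1\times10^{-13}$ & $5.3\times10^{-28}$ & 1\\
\end{tabular}
\end{ruledtabular}
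\end{table}

Table~\ref{tab:sens} gives the result. To avoid differences of convention, we evaluate the crossed-beam sensor with Eq.~\eqref{eq:g} too. Its angular noise at 0.1~Hz is $6.7\times10^{-13}$~rad\,$\rtHz$, with a moment of inertia of 0.75~kg\,m$^2$ and a resonance at 0.026~Hz~\cite{Sun}. This is a torque noise of $1.85\times10^{-13}$~N\,m\,$\rtHz$. Counting 10~kg of each material at 0.24~m~\cite{Qin}, its dipole is $D=0.086$~kg\,m. Hence $\gbl=9\times10^{-28}$, in agreement with the published estimate. At other frequencies we scale this torque as $f^{-1/2}$ and add the quoted shot noise of $10^{-17}$~rad\,$\rtHz$. At 0.1~Hz, our gain consists of a factor of 6 in signal and a factor of 170 in torque noise.

The silica version in Ref.~\cite{Qin} has $Q=10^5$. Its projected E\"otv\"os parameter of $7.7\times10^{-17}$ at 0.2~Hz corresponds to a differential acceleration noise of $4.9\times10^{-15}$~m\,s$^{-2}\,\rtHz$. As a dark matter detector it would reach $6.7\times10^{-29}$ with Be and Al masses, or $3\times10^{-29}$ with W and Al. Our value at that frequency is $8.7\times10^{-31}$. Our best value is also 15 times below the AICE baseline, and it remains below that baseline after multiplication by 4.7.

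The fiducial sensor does not surpass every published curve. Near 10~Hz it gains nothing over Ref.~\cite{Sun}, and the quantum-noise-only forecast of Ref.~\cite{Inoue} is stronger. The cryogenic scenario of Ref.~\cite{Graham} is nominally lower than ours, but it assumes a silica fiber with $Q=10^8$ at 6~K. The measured loss of silica at a few kelvin is a few times $10^{-4}$~\cite{Pohl}. A loss of $3\times10^{-4}$ would raise the thermal noise of that scenario 170-fold, so it requires a different fiber material.

Giving crossed beams our fibers, materials, and arm length would leave them exposed to Newtonian noise. Infrasound of amplitude spectral density $\delta p$ alone sets a floor at 0.1~Hz of (Appendix~\ref{app:NN})
\begin{equation}
\gbl\simeq9\times10^{-30}\,\frac{R}{0.6~{\rm m}}\;\frac{\delta p}{1~{\rm Pa}\,\rtHz},
\label{eq:floor}
\end{equation}
whatever their mass and suspension. Reference~\cite{Qin} estimates that the total Newtonian noise at a surface site can be ten times its own noise budget. At 0.2~Hz this is $1.6\times10^{-13}$~rad\,s$^{-2}\,\rtHz$, about 900 times our noise floor. For distant sources, the factor $\epsilon$ reduces it to about a fifth of that floor.

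Little more can be gained by changing the shape. Consider any two rigid rotors that obey Eq.~\eqref{eq:dipole}. Let each hang from at most $N$ round vertical fibers of arbitrary profile, with length at most $L$, stress at most $\sigma$, and the loss of Eq.~\eqref{eq:loss}. Appendix~\ref{app:bounds} shows that
\begin{equation}
\kappa''\ge\kappa''_{\min}=\frac{\pi G_s\delta_s}{4L\sqrt N}\Big(\frac{4Mg_\oplus}{\pi\sigma}\Big)^{3/2},
\label{eq:kmin}
\end{equation}
where $g_\oplus$ is the gravitational acceleration. Every linear combination of the two torques then has
\begin{equation}
\gbl\ge\frac{n\sin(\pi/n)}{a_0\Delta MR}\sqrt{\frac{2k_BT\kappa''_{\min}}{\omega\Teff}} .
\label{eq:limit}
\end{equation}
Take $N=1$, $\sigma=1.2$~GPa, and our outer radius, 0.663~m. At 0.1~Hz the limit is $5.8\times10^{-31}$ for $n=6$, and the design is within a factor of 1.5 of it. Even with no rejection of gravity gradients ($n=2$), no shape gains more than a factor of 2.3. Many fibers or thin ribbons can lower the limit~\cite{Quinn,Manley}.

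The limit scales as $M^{-1/4}R^{-1}L^{-1/2}$, so radius is a much stronger lever than mass. Suppose the rotors and $L$ are enlarged by a factor $\Lambda$ at fixed fiber stress and optical parameters. Then $D\propto\Lambda^4$, while the terms of Eq.~\eqref{eq:spectrum} grow at most as $\Lambda^{7/2}$, $\Lambda^4$, $\Lambda^8$, and $\Lambda^8$. For $\Lambda=3$ this gives $9\times10^{-32}$ at 0.04~Hz, still at room temperature. That figure is an extrapolation, since it needs a single fiber that carries 400~kg.

\begin{table*}[t]
\caption{Technical requirements at 0.1~Hz. Each entry corresponds to about $3\times10^{-16}$~N\,m\,$\rtHz$ or less. We assume the suspension-point motion of Ref.~\cite{Sun}, $x_p=10^{-11}$~m\,$\rtHz$ and $\theta_p=10^{-11}$~rad\,$\rtHz$. It tilts the rotors by $\vartheta\simeq\omega^2x_p/g_\oplus=4\times10^{-13}$~rad\,$\rtHz$ and displaces neighboring spheres by $x_r\simeq4\times10^{-13}$~m\,$\rtHz$ relative to each other. The sum of magnetic susceptibility times volume is $V_\chi=1.4\times10^{-7}$~m$^3$, and the sum of cross section times lever arm is $V_A=0.14$~m$^3$.}
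\label{tab:req}
\begin{ruledtabular}
\begin{tabular}{lll}
Source & Equivalent torque & Requirement\\
\hline
Platform rotation & $\delta\kappa\,\theta_p$ & fiber mismatch $\delta\kappa/\kappa\le0.2$\\
Rotor tilt & $\sqrt2\,\epsilon I\omega^2\vartheta$ & $\epsilon\le2\times10^{-4}$\\
Random cavity misalignment $\psi$ & $I\omega^2\psi x_r/(\sqrt{2n}\,b)$ & $\psi\le0.7$~mrad\\
Independent power noise & $2\sqrt{2n}\,b\,(2\mathcal F/\pi c)\,\delta P$ & $\delta P/P\le2\times10^{-7}~\rtHz$\\
Remanent magnetic moment & $\mu_m\,\delta B$ & $\mu_m\le10^{-5}$~A\,m$^2$, $\delta B\le3\times10^{-11}$~T\,$\rtHz$\\
Induced magnetic moment & $RV_\chi\,\delta(B\nabla B)/\mu_0$ & $B\le0.1~\mu$T, $\delta(B\nabla B)\le4\times10^{-15}$~T$^2$\,m$^{-1}\,\rtHz$\\
Wall temperature differences & $(16\sigma_{\rm SB}T^3/3c)\,V_A\,\delta T$ & $\delta T\le8\times10^{-8}$~K\,$\rtHz$\\
Mass fluctuation at $s=1.5$~m & $5.4\,IG\,\delta m\,R^4/s^7$ & $\delta m\le2\times10^{-5}$~kg\,$\rtHz$\\
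Motion $\xi$ of $m'=20$~kg at $s=1.5$~m & $38\,IGm'\xi R^4/s^8$ & $\xi\le2\times10^{-7}$~m\,$\rtHz$\\
Electrostatic and control forces & $\sqrt{2n}\,R\,\delta F$ & $\delta F\le1.4\times10^{-16}$~N\,$\rtHz$ per sphere\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The projection rests on two experimental assumptions. The first is that Eq.~\eqref{eq:loss} holds in torsion below 1~Hz. Thin silica fibers reach $Q$ of order $10^5$--$10^6$ at millihertz frequencies~\cite{CavalleriFiber}, as the model predicts, but we know of no such measurement for a 0.4-mm fiber. If the quality factor were only $10^6$ or $10^5$, the sensitivity at 0.1~Hz would be $2.2\times10^{-30}$ or $6.7\times10^{-30}$. Even at $Q=10^5$, the sensor is twelve times more sensitive at 0.2~Hz than the Be--Al version of Ref.~\cite{Qin}.

The second assumption is that technical noise can be controlled. Table~\ref{tab:req} lists estimated requirements at 0.1~Hz, the frequency at which the isolation performance in Ref.~\cite{Sun} is specified. If all ten were saturated independently, the noise would rise by 34\%. These requirements have not been demonstrated together. Our noise floor corresponds to $5\times10^{-16}$~N\,$\rtHz$ per sphere, about five times below the force noise of LISA Pathfinder at millihertz frequencies~\cite{LPF}. Charging of the silica and nonthermal creep of the fibers would need particular attention in a prototype.

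\section{Conclusion}

Two interleaved hexagonal rotors, read out through the angular momentum of their test masses, can use long arms and a large composition contrast while strongly suppressing Newtonian noise and frame noise. On silica fibers at room temperature, the projected sensitivity is $\gbl<2\times10^{-30}$ from $4\times10^{-17}$ to $10^{-15}$~eV/$c^2$, with a best value of $9\times10^{-31}$. This is about a thousand times below the original crossed-beam projection at equal mass, and five orders of magnitude below present limits at the best masses. The polygon has the largest dipole allowed at its order of gravitational immunity, and the full design is within a factor of 1.5 of the corresponding thermal limit. Substantial further gains must therefore come from size, materials, or the suspension.

\appendix

\section{Bounds on the dipole and the fiber loss}
\label{app:bounds}

\emph{Dipole.} The real and imaginary parts of $(x+iy)^l$ are harmonic potentials of order $l$. They exert no torque about $\hat{\bm z}$ only if
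\begin{equation}
\int\rho\,(x+iy)^l\,d^3x=0 .
\label{eq:moments}
\end{equation}
By hypothesis this holds for $1\le l<n$. Choose the $x$ axis along $\bm p$, and let $\bar\chi$ be the midpoint of the range of $\chi$. The case $l=1$ gives
\begin{equation}
|\bm p|=\int(\chi-\bar\chi)\rho\,x\,d^3x\le\frac{\Delta}{2}\int\rho\,|x|\,d^3x .
\label{eq:absx}
\end{equation}
We now bound $|x|$ by a harmonic polynomial, using the classical interpolation argument of Markov and Stieltjes~\cite{Szego}.

On the circle of radius $R$, with azimuth $\varphi$, put $v=-\cos2\varphi$. Then $|x|=RF(v)$, where $F(v)=\sqrt{(1-v)/2}$. Let $k=n/2$, and take the nodes $v_j=\cos[(2j-1)\pi/k]$ for $j=1,\dots,k$. Each node in $(-1,1)$ occurs twice. The node $-1$ occurs once if $k$ is odd, and $+1$ never occurs. Let $q$ be the Hermite interpolant of $F$ at these nodes, of degree at most $k-1$. For $-1\le v<1$ there is a $\zeta<1$ such that
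\begin{equation}
F(v)-q(v)=\frac{F^{(k)}(\zeta)}{k!}\prod_{j=1}^k(v-v_j).
\end{equation}
Every derivative of $F$ is negative, and the product is nonnegative. Hence $q\ge F$ on $[-1,1]$, where the endpoint $v=1$ follows by continuity.

Write $q(-\cos2\varphi)=\sum_{l=0}^{k-1}q_l\cos2l\varphi$. Its degree in $\varphi$ is less than $n$, so $q_0$ equals its average over the $n$ angles $\varphi_j=\pi/2+(2j-1)\pi/n$. These angles map to the nodes, where $q=F$. Therefore
\begin{equation}
q_0=\frac1n\sum_{j=1}^n\Big|\sin\frac{(2j-1)\pi}{n}\Big|=\frac{2}{n\sin(\pi/n)} .
\end{equation}
Define $H=R\sum_lq_l\,{\rm Re}[(x+iy)/R]^{2l}$. The functions $H\pm x$ are harmonic and are nonnegative on the circle. By the maximum principle, $H\ge|x|$ in the whole disk. Equation~\eqref{eq:moments} then gives
\begin{equation}
\int\rho\,|x|\,d^3x\le\int\rho H\,d^3x=MRq_0 .
\end{equation}
Together with Eq.~\eqref{eq:absx}, this proves Eq.~\eqref{eq:dipole}.

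Equal masses at radius $R$ and angles $\varphi_j$, with the larger $\chi$ on the side $x>0$, saturate both inequalities. Their $n$-fold symmetry removes the torque from every potential of order below $n$. The bound is therefore sharp.

\emph{Fiber.} A fiber of diameter $d(z)$ has torsional rigidity $K=\pi G_sd^4/32$. To first order in the loss,
\begin{equation}
\kappa''=\frac{\int(\phi/K)\,dz}{\big(\int dz/K\big)^2}\ge\Big(\int\frac{dz}{K\phi}\Big)^{-1}\ge\frac{\pi G_s\delta_s}{4L}\,d_{\min}^3 .
\end{equation}
The first inequality is that of Cauchy and Schwarz. The second uses $K\phi=\pi G_s\delta_sd^3/4$, with $d_{\min}$ the smallest diameter. Parallel vertical fibers are each twisted by the full rotor angle, so their losses add, and bending only adds more. Their smallest diameters $d_i$ obey $\sum d_i^2\ge4Mg_\oplus/\pi\sigma$. Convexity gives $\sum d_i^3\ge N^{-1/2}(\sum d_i^2)^{3/2}$, which proves Eq.~\eqref{eq:kmin}.

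Finally, the thermal torques on the two rotors are independent. A combination $w_A\tau_A+w_B\tau_B$ with $|w_A|^2+|w_B|^2=1$ has a noise spectrum of at least $4k_BT\kappa''_{\min}/\omega$. Its dipole is at most $\sqrt2$ times the right side of Eq.~\eqref{eq:dipole}. Inserting both in Eq.~\eqref{eq:g} gives Eq.~\eqref{eq:limit}.

\section{Newtonian noise}
\label{app:NN}

Replace each sphere by a point mass and treat the rotor as planar. Place $\delta m$ at distance $s$, polar angle $\Theta$, and zero azimuth. An element $dm$ at radius $r\le R$ and azimuth $\varphi$ has the energy
\begin{equation}
dU=-G\,\delta m\,dm\sum_l\frac{r^l}{s^{l+1}}P_l(\sin\Theta\cos\varphi).
\end{equation}
The Legendre factor is a trigonometric polynomial in $\varphi$ of degree at most $l$, bounded by 1. For $l<n$, its sum over an $n$-fold symmetric rotor does not depend on the rotor angle. For $l\ge n$, its derivative is at most $l$ by Bernstein's inequality. We also have $\int r^l\,dm\le IR^{l-2}$, and $\sum_{l\ge n}l\,y^l\le ny^n/(1-y)^2$ for $y=R/s$. These facts give Eq.~\eqref{eq:NN}.

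The coefficient of $\cos n\varphi$ in $P_n(\sin\Theta\cos\varphi)$ is $2^{1-2n}\binom{2n}{n}\sin^n\Theta$. For $n=6$, the leading term of $\alpha$ is therefore at most $2.7\,G\,\delta m\,R^4/s^7$. We double this for the two rotors, and differentiate it for a moving source, to obtain the two gravitational entries in Table~\ref{tab:req}.

Next let the density fluctuate with amplitude spectral density at most $\varrho$ outside a sphere of radius $s_0$. For any spatial correlation, integrating Eq.~\eqref{eq:NN} gives
\begin{equation}
S_\alpha^{1/2}\le4\pi G\varrho\,\frac{n}{n-2}\,\frac{(R/s_0)^{n-2}}{(1-R/s_0)^2}.
\end{equation}
For sound, $\varrho=\delta p/c_s^2$ with $c_s=340$~m/s. With $s_0=3$~m and $\delta p=1$~Pa\,$\rtHz$, the differential torque is at most $2.8\times10^{-16}$~N\,m\,$\rtHz$.

For comparison, consider a sound wave of wave number $k_s$ that travels along $x$ over flat ground. At ground level it produces the potential $\Phi=-2\pi G\,\delta\rho/k_s^2$~\cite{Harms}, so $\partial_x^2\Phi=2\pi G\,\delta\rho$. Crossed dumbbells at an angle $\varphi$ to the wave have the differential angular acceleration $\partial_x^2\Phi\,\sin2\varphi$. Its root-mean-square value over directions is $\sqrt2\,\pi G\varrho$. Their signal is $\gbl a_0\Delta/(\sqrt2R)$. The resulting floor is $\gbl=2\pi G\varrho R/(a_0\Delta\sqrt{\Teff})$, which is Eq.~\eqref{eq:floor}.

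\section{Formulae for noise estimates}
\label{app:noise}

\emph{Frame.} We use Levin's method~\cite{Levin}. The generalized force $\mathcal T$ conjugate to Eq.~\eqref{eq:readout} is a tangential force $\pm\mathcal T/(nR)$ on each sphere. It gives each rotor an angular acceleration of magnitude $\alpha=\mathcal T/I$. We model a spoke as a beam from the axis to the center of its sphere, with linear density $\mu=0.27$~kg/m and bending rigidity $K_b=1680$~N\,m$^2$. The moments of inertia of the spheres about their own centers are $I_j=0.86\times10^{-3}$ and $3.65\times10^{-3}$~kg\,m$^2$, with mean $\bar I$.

Most of the applied force accelerates the sphere directly. The part passed to the spoke is
\begin{equation}
\frac{\mathcal T}{nR}-mR\alpha=\frac{\alpha}{R}\Big(\frac{\mu R^3}{3}+\bar I\Big).
\end{equation}
Including the inertia of the spoke and the spin of the sphere, the quasistatic bending moment at radius $uR$ is
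\begin{equation}
\mathcal M_j(u)=\alpha\Big[\frac{\mu R^3}{6}(u-u^3)+\bar I(1-u)-I_j\Big].
\end{equation}
The bracket is at most $5.2\times10^{-3}$~kg\,m$^2$ in magnitude. A mismatch of $10^{-3}$ between the masses and the readout weights raises this to $6\times10^{-3}$~kg\,m$^2$. The compliance of one frame is thus
\begin{equation}
C_f=\sum_j\int_0^R\frac{\mathcal M_j^2\,dr}{K_b\mathcal T^2}\le3\times10^{-9}~({\rm N\,m})^{-1}.
\end{equation}
A readout at the hub would have $C_f\simeq R/(3nK_b)=2\times10^{-5}$~(N\,m)$^{-1}$. We allow a frame loss $\phi_f=5\times10^{-6}$, about three times the peak thermoelastic loss of silica in bending.

\emph{Mirrors.} Write the displacement noise of one mirror as $4k_BTC_m''/\omega$. Let $w=0.5$~mm be the beam radius and $Y=72$~GPa the Young modulus of silica. A coating of thickness $t_c=3~\mu$m and loss $\phi_c=4\times10^{-4}$ contributes $2t_c\phi_c/(\pi w^2Y)=4\times10^{-14}$~m/N~\cite{Harry}. The substrate has compliance $\simeq1/(\sqrt\pi Yw)$. With a loss of $2.5\times10^{-6}$, which covers its thermoelastic peak, it also contributes $4\times10^{-14}$~m/N.

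Half of the mirrors are bonded to tungsten, over a radius of 12.5~mm. The seat has a compliance of about $9\times10^{-11}$~m/N, and we take its loss to be $6\times10^{-4}$, giving $5\times10^{-14}$~m/N. A 1-$\mu$m bond with modulus 3~GPa and loss 0.1 gives $7\times10^{-14}$~m/N. The average over all mirrors is $1.4\times10^{-13}$~m/N, which we round up to $C_m''=2\times10^{-13}$~m/N. Summing the $4n$ mirrors with the weights of Eq.~\eqref{eq:readout} and adding the two frames gives
\begin{equation}
C''=\frac{C_m''}{nb^2}+2C_f\phi_f=1.3\times10^{-13}~({\rm N\,m})^{-1}.
\end{equation}

\emph{Gas.} Let $P_g$ be the pressure and $m_g$ the molecular mass. For diffuse reflection, the damping per unit area is $\gamma=P_g\sqrt{m_g/2\pi k_BT}$ along a surface and $(2+\pi/2)\gamma$ normal to it~\cite{CavalleriGas}. We neglect proximity effects, since the gaps exceed the sphere diameters. Integrating over spheres of radii $r_j$ and spokes of radius $r_s$ gives
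\begin{align}
\beta&=\gamma\Big[\frac{4\pi}{3}\Big(4+\frac\pi2\Big)R^2\sum_jr_j^2+n\pi r_s\Big(3+\frac\pi2\Big)\frac{R^3}{3}\Big]\nonumber\\
&=8.9\times10^{-12}~{\rm N\,m\,s}.
\end{align}

\emph{Light.} Near resonance, an impedance-matched cavity has the amplitude reflectivity $4i\mathcal F\,\delta L/\lambda$ and the circulating power $\mathcal FP/\pi$. Its displacement and force noises are
\begin{equation}
S_x=\frac{hc\lambda}{32\mathcal F^2P},\qquad S_F=\frac{16hP\mathcal F^2}{\pi^2c\lambda}.
\end{equation}
This $S_x$ is twice the expression used in Ref.~\cite{Sun}. Summing over the cavities, we obtain $S_{\rm shot}=S_x/(2nb^2)=7.3\times10^{-35}$~rad$^2$/Hz and $S_{\rm rp}=8nb^2S_F=1.2\times10^{-33}$~N$^2$\,m$^2$/Hz.

\section{Stochastic effects}
\label{app:stat}

We apply the methods of Refs.~\cite{Foster,Nakatsuka,Amaral} to a Gaussian, isotropically polarized field. Orient the sensitive direction east--west. The signal torque has variance $V=(\gbl a_0D)^2/3$. The rotation of the Earth divides it equally between two independent sidebands. Each periodogram bin is exponentially distributed, with mean $S_{\delta\tau}(1+\eta_k)$.

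When the run spans many coherence times, the statistic that weights each bin by $\eta_k$ is approximately Gaussian. The median 95\% limit is then given by $\sum\eta_k^2=1.645^2$. For resolved sidebands, $\sum\eta_k^2=V^2\Tobs\tau_*/(2S_{\delta\tau}^2)$, and any overlap only increases it. Here $\tau_*$ is the integral of the squared normalized line shape. For a standard halo with $v_0=220$~km/s and $v_\odot=232$~km/s,
\begin{equation}
\tau_*=\frac{c^2\,{\rm erf}(\sqrt2v_\odot/v_0)}{\sqrt{2\pi}\,v_0v_\odot f}=\frac{6.8\times10^5}{f}.
\end{equation}
The limit exceeds Eq.~\eqref{eq:g} by a factor of $[3\sqrt2\times1.645\,(4.1/6.8)^{1/2}]^{1/2}=2.3$.

When the run is fully coherent, each sideband occupies one bin, with $\eta=V\Tobs/(2S_{\delta\tau})$. Their summed power, in units of $S_{\delta\tau}$, is $1+\eta$ times a gamma variable of shape 2. That variable has median 1.678 and fifth percentile 0.355, so the median limit is $\eta=3.72$. This exceeds Eq.~\eqref{eq:g} by a factor of $\sqrt{6\eta}=4.7$. The transition between the two regimes, near 0.04~Hz, requires a numerical treatment that we have not carried out.

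\end{document}
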